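\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Yin}{Y^{\mathrm{in}}}

\title{Relative Trisection Diagrams via Cut Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Castro, Gay and Pinz\'on-Caicedo that trisected $4$--manifolds with connected boundary correspond to relative trisection diagrams. The proof rests on one exchange lemma for non-separating systems of spheres, applied to curves in the central surface and to $2$--spheres in the boundary of a sector. It uses neither the Laudenbach--Po\'enaru theorem nor Cerf's theorem, and it needs no classification of Heegaard splittings and no study of diffeomorphisms of the page.
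\end{abstract}

\maketitle

\section{Introduction}

In~\cite{CGP}, Castro, Gay and Pinz\'on-Caicedo showed that a trisection of a $4$--manifold with connected boundary, in the sense of Gay and Kirby~\cite{GK}, is encoded by three systems of closed curves on a surface with boundary. The purpose of this note is to prove their theorem by an elementary cut-and-paste argument.

We begin with the definitions needed for the statement. Manifolds are smooth, compact and oriented. Fix integers $(g,k;p,b)$ with $p\geq 0$ and $b\geq 1$ such that
\[
 n=k-2p-b+1 \qquad\text{and}\qquad m=g-k+p+b-1
\]
are non-negative, and note that $n+m=g-p$. Let $P$ be a connected surface of genus $p$ with $b$ boundary components.

\begin{definition}
The {\em standard diagram} $(\Sigma_0,\delta,\epsilon)$ is the connected sum of $P$ with $g-p$ tori, each carrying one essential $\delta$ curve and one essential $\epsilon$ curve. The two curves are parallel on $n$ of the tori, and cross once on the other $m$.
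\end{definition}

\begin{definition}
Two surfaces, each equipped with a list of curve systems, are {\em equivalent} if they differ by a diffeomorphism together with isotopies and handle slides within each system. A {\em $(g,k;p,b)$--trisection diagram} is a tuple $(\Sigma,\alpha^1,\alpha^2,\alpha^3)=(\Sigma,\alpha,\beta,\gamma)$ such that $(\Sigma,\alpha^{i-1},\alpha^i)$ is equivalent to $(\Sigma_0,\delta,\epsilon)$ for every $i\in\mathbb Z/3$.
\end{definition}

The definition of a $(g,k;p,b)$--trisection $X=X_1\cup X_2\cup X_3$ is recalled in Section~\ref{S:Rel}. A trisection diagram with the same parameters is a {\em diagram for $X$} if $\Sigma$ has been identified with $X_1\cap X_2\cap X_3$ so that, for each $i$, the curves of $\alpha^i$ bound disks in $X_i\cap X_{i+1}$.

\begin{theorem}[Castro--Gay--Pinz\'on-Caicedo {\cite[Theorem 3]{CGP}}]\label{T:Main}
\leavevmode
\begin{enumerate}
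\item Every $(g,k;p,b)$--trisection diagram is a diagram for some trisected $4$--manifold $X$ with connected boundary. The induced open book on $\partial X$ has pages of genus $p$ and $b$ binding components.
\item Every trisected $4$--manifold with connected boundary has a diagram, and any two of its diagrams are equivalent.
\item If $(\Sigma,\alpha,\beta,\gamma)$ is a diagram for both $X$ and $X'$, then the identity of $\Sigma$ extends to a diffeomorphism $X\to X'$ taking each $X_i$ to $X_i'$.
\end{enumerate}
\end{theorem}

The substantial part is (3). The proof in~\cite{CGP} rebuilds each sector $X_i$ in two stages. A lemma on sutured manifolds, based on the Baer--Epstein theorem that homotopic arcs are isotopic, shows that a third of an open book can be attached in only one way. The resulting closed $3$--manifold is then filled in by the theorem of Laudenbach and Po\'enaru~\cite{LP}, which in turn depends on Cerf's theorem~\cite{Cerf} on diffeomorphisms of $S^3$. A theorem on disk systems in compression bodies is quoted for (2). A second proof, due to Moussard~\cite{Moussard}, fills in each sector at once by a relative version of the Laudenbach--Po\'enaru theorem. She derives that version from a strong Haken theorem, a classification of sutured Heegaard splittings, and Cerf's theorem.

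We follow Moussard in treating a sector in one piece, but we use none of these theorems. The wall $X_i\cap X_{i+1}$ is built from $\Sigma$ by attaching $2$--handles along a non-separating system of circles. In the same way, a sector is built from its two walls by attaching $3$--handles along a non-separating system of $2$--spheres. A single argument, Lemma~\ref{L:Main}, shows in both dimensions that the choice of system does not matter. We never close up the boundary of a sector, so there is no $4$--handle to attach, which is why Cerf's theorem is not needed. For the same reason we never have to compare two pages.

The surgery used in Lemma~\ref{L:Main} is classical, and so is the case of the lemma concerning curves; see~\cite{Bonahon, CassonGordon, Johannson}. For $2$--spheres, the closest arguments we know are those of Meier and Scott~\cite{MS}, who reprove the Laudenbach--Po\'enaru theorem by comparing sphere systems (using $4$--handles and Cerf's theorem), and of Horvat and Jab{\l}onowski~\cite[Lemma 5.7]{HJ}, who relate complete sphere systems by slides in $3$--manifolds with spherical or empty boundary. Our contribution is the observation that one exchange argument of this kind is enough for all of Theorem~\ref{T:Main}. The algorithm for the monodromy in~\cite[Theorem 5]{CGP} is a separate result, which we do not discuss.

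We use freely the basic tools of differential topology~\cite{Hirsch}: transversality, isotopy extension, uniqueness of collars and tubular neighborhoods, and the disk theorem, by which the region between two nested $d$--balls is $S^{d-1}\times[0,1]$. Corners are rounded or straightened as usual. Beyond this we need only three textbook facts.
\begin{enumerate}[label=(\Alph*)]
\item\label{F:Alex} Every smoothly embedded $2$--sphere in $\mathbb R^3$ bounds a smooth ball (Alexander; see~\cite[Theorem 1.1]{Hatcher}).
\item\label{F:Smale} Every diffeomorphism of $S^1$ or $S^2$ extends over the ball (for $S^2$, see~\cite{Smale}).
\item\label{F:Curve} A null-homotopic simple closed curve in a surface bounds a disk in that surface~\cite[Theorem 1.7]{Epstein}.
\end{enumerate}

\section{Relative trisections}\label{S:Rel}

This section recalls the model sector and the definition from~\cite[Section 3]{CGP}, with lighter notation. Let $D$ be a third of the unit disk, bounded by two radii $\partial^\pm D$ and a circular arc $\partial^0D$. Let $V=\natural^n(S^1\times B^3)$, and let $\partial V=\partial^+V\cup\partial^-V$ be the standard genus $n$ Heegaard splitting, stabilized $m$ times. Put
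\[
 Z=(D\times P)\,\natural\, V\;\cong\;\natural^k(S^1\times B^3),
\]
where the sum joins an interior point of $\{0\}\times P$ to a point of the Heegaard surface. Then $\partial Z=Y^+\cup Y^0\cup Y^-$, where
\[
 Y^\pm=(\partial^\pm D\times P)\,\natural\,\partial^\pm V,
 \qquad
 Y^0=(\partial^0D\times P)\cup(D\times\partial P).
\]
We write $\Yin=Y^+\cup Y^-$.

\begin{definition}\label{D:Tri}
Let $X$ be a connected $4$--manifold with connected boundary. A {\em $(g,k;p,b)$--trisection} of $X$ is a decomposition $X=X_1\cup X_2\cup X_3$ for which there exist diffeomorphisms $\phi_i:X_i\to Z$, $i\in\mathbb Z/3$, with
\[
 \phi_i(X_i\cap X_{i-1})=Y^+,\quad
 \phi_i(X_i\cap X_{i+1})=Y^-,\quad
 \phi_i(X_i\cap\partial X)=Y^0.
\]
We call the $X_i$ the {\em sectors}, and the $C_i=X_i\cap X_{i+1}$ the {\em walls}.
\end{definition}

The induced open book is visible in the model. For $z\in\partial^0D$, let $[0,z]$ be the radius ending at $z$. The surfaces $(\{z\}\times P)\cup([0,z]\times\partial P)$ are copies of $P$ that sweep out $Y^0$, from $Y^0\cap Y^+$ to $Y^0\cap Y^-$, and they meet only in their common boundary $\{0\}\times\partial P$. In $\partial X$, three such families are joined end to end. Thus every $(g,k;p,b)$--trisection induces an open book with pages of genus $p$ and $b$ binding components.

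\section{Cut systems and their traces}\label{S:Cut}

Throughout this section $M$ is a connected manifold of dimension $d=2$ or $3$, possibly with boundary. A {\em sphere} is an embedded $(d-1)$--sphere in its interior.

\begin{definition}
A {\em cut system} in $M$ is a finite set $S$ of disjoint spheres with connected complement; it need not be maximal. Its {\em trace} $W(S)$ is obtained from $M\times[0,1]$ by attaching a handle $B^d\times B^1$ along $s\times\{1\}$ for each $s\in S$.
\end{definition}

The trace is a cobordism from $M=M\times\{0\}$ to the surgered manifold $M_S$, in which a thin neighborhood of each $s\in S$ has been replaced by two $d$--balls, the {\em caps} of $s$. A diffeomorphism {\em rel $M$} is one that restricts to the identity on $M$; nothing is required on the rest of the boundary. We write $S-s$ for $S$ with $s$ removed, and $S-s+t$ for $S$ with $s$ replaced by $t$.

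\begin{definition}
A {\em slide} replaces $S$ by $S-s+t$, where $t$ is a sphere in $M$ that is disjoint from $S-s$ and isotopic to $s$ in $M_{S-s}$. Two cut systems are {\em slide equivalent} if they are related by isotopies and slides.
\end{definition}

For $d=2$ this is the usual handle slide equivalence. Indeed, a handle slide of $s$ over another curve becomes, in $M_{S-s}$, an isotopy across a cap. Conversely, shrink the caps to points. A generic isotopy of $s$ crosses these points finitely many times, and each crossing is a handle slide.

We record four standard properties.

\begin{enumerate}[label=(P\arabic*)]
\item\label{P:Nat} {\em A diffeomorphism $f:M\to M'$ extends to a diffeomorphism $W(S)\to W(f(S))$.} Use $f\times\mathrm{id}$ on $M\times[0,1]$. The handles depend only on their attaching spheres, by~\ref{F:Smale} and uniqueness of tubular neighborhoods.

\item\label{P:Slide} {\em If $S$ and $T$ are slide equivalent, then $W(S)\cong W(T)$ rel $M$, and $M_S\cong M_T$.} An isotopy of attaching spheres is absorbed in a collar of the level in which it takes place. A slide is such an isotopy once the handle along $s$ is attached last.

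\item\label{P:Dual} {\em The trace is a product $M_S\times[0,1]$ with $1$--handles attached to one end. Conversely, a connected product with $1$--handles attached to one end is the trace of their belt spheres.} This is the handle decomposition read upside down. In particular $\pi_1(M_S)\to\pi_1(W(S))$ is injective.

\item\label{P:Hom} {\em Disjoint spheres form a cut system if and only if their classes in $H_{d-1}(M,\partial M;\mathbb Z/2)$ are linearly independent.} If the complement is connected, each sphere is crossed once by a loop missing the others. If it is not, the spheres having a given complementary component on exactly one side sum to zero.
\end{enumerate}

The following lemma is the heart of the proof. Recall that a $3$--manifold is {\em irreducible} if every sphere in it bounds a ball.

\begin{lemma}\label{L:Main}
Let $S$ and $T$ be cut systems in $M$ with the same number of spheres. Suppose that either
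\begin{enumerate}[label=\textup{(\roman*)}]
\item $d=3$ and $M_S$ is irreducible, or
\item $d=2$ and every curve of $T$ bounds a disk in $W(S)$.
\end{enumerate}
Then $S$ and $T$ are slide equivalent. In particular, $W(S)\cong W(T)$ rel $M$.
\end{lemma}

\begin{proof}
We change $S$ into $T$ by isotopies and slides. By~\ref{P:Slide}, these preserve the hypotheses. Call a sphere {\em trivial} if it is disjoint from $S$ and bounds a $d$--ball in $M_S$. In case (i), every sphere disjoint from $S$ is trivial. In case (ii), every curve that is disjoint from $S$ and null-homotopic in $W(S)$ is trivial, by~\ref{P:Dual} and~\ref{F:Curve}.

\smallskip
{\em Step 1: If $t$ is trivial, $s\in S$, and $S-s+t$ is a cut system, then replacing $s$ by $t$ is a slide.}
Let $B\subset M_S$ be a ball bounded by $t$. If $B$ contained both caps of $s$, or neither, then $t$ would separate $M_{S-s}$, and $S-s+t$ would not be a cut system. So $B$ contains exactly one cap of $s$. Removing the interior of that cap from $B$ leaves a copy of $S^{d-1}\times[0,1]$ in $M_{S-s}$, bounded by $t$ and a parallel copy of $s$. Hence $t$ is isotopic to $s$ in $M_{S-s}$.

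\smallskip
{\em Step 2: We can make $S$ disjoint from $T$.}
Make the two systems transverse, and suppose that they intersect. We first find a $(d-1)$--disk $A$, contained in a sphere of $T$, that meets $S$ exactly in $\partial A$ and is attached to one side of a single sphere $s\in S$.

In case (i), let $A$ be a disk cut off by a circle of intersection that is innermost on $T$. In case (ii), take a curve of $T$ that meets $S$, and a disk $\Delta\subset W(S)$ that it bounds. Make $\Delta$ transverse to the cores of the handles, extended down to disjoint disks bounded by $S$. Among the arcs of intersection choose one, $e$, that is outermost on $\Delta$; circles of intersection may be ignored. It cuts off a subdisk with boundary $e\cup A$, where $A\subset\partial\Delta$ meets $S$ only at its endpoints. The arc $e$ lies in one core, with boundary $s$ say, and along $e$ the subdisk lies to one side of that core. So $A$ is as required.

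In either case, a thin regular neighborhood of $s\cup A$ in $M$ is bounded by a parallel copy of $s$ and two further spheres $s'$ and $s''$, all disjoint from $S$. Each of $s'$ and $s''$ is a push-off of the union of $A$ with one of the two halves into which $\partial A$ divides $s$. Both are trivial. This is automatic in case (i). In case (ii) they are null-homotopic in $W(S)$, because $A$ is homotopic rel endpoints to the arc $e$ in the core bounded by $s$.

Since $[s]=[s']+[s'']$, one of the two classes, say $[s']$, is not in the span of $S-s$. By~\ref{P:Hom} and Step 1, replacing $s$ by $s'$ is a slide. The sphere $s'$ meets $T$ only in copies of those intersections of $s$ with $T$ that lie in the interior of the corresponding half of $s$. The intersection $\partial A$ has therefore disappeared and no new one has been created. After finitely many such slides, $S$ is disjoint from $T$.

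\smallskip
{\em Step 3: We can make $S$ equal to $T$.}
Suppose that each sphere of $T$ either belongs to $S$ or is disjoint from $S$, as is the case after Step 2. Let $t\in T$ be a sphere that does not belong to $S$. It is trivial by hypothesis, so it separates $M_S$, and hence $S\cup\{t\}$ separates $M$. By~\ref{P:Hom}, $[t]$ is the sum of the classes of some members of $S$. Since the classes of $T$ are independent, one of these members, $s$, does not belong to $T$. The classes of $S-s+t$ are then independent, so by Step 1 replacing $s$ by $t$ is a slide. This preserves our supposition and increases the number of spheres common to $S$ and $T$. The two systems have the same size, so we end with $S=T$.
\end{proof}

\section{Walls and sectors as traces, and proof of the main theorem}

Three observations connect the model sector with Section~\ref{S:Cut}.

\begin{enumerate}[label=(O\arabic*)]
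\item\label{O:Wall} {\em We may identify $Y^+\cap Y^-$ with $\Sigma_0$ so that $Y^+\cong W(\delta)$ and $Y^-\cong W(\epsilon)$ rel $\Sigma_0$.} Each $Y^\pm$ is the product $\partial^\pm D\times P$ with the $g-p$ one-handles of $\partial^\pm V$ attached to the end $\{0\}\times P$. Their belt circles form the standard Heegaard diagram of $\partial V$, which has $n$ parallel pairs and $m$ pairs crossing once. Now apply~\ref{P:Dual}.

\item\label{O:Sector} {\em There is a cut system $S$ in $\Yin$ such that $Z\cong W(S)$ rel $\Yin$ and $(\Yin)_S\cong[0,1]\times P$.} Let $J$ be the arc $\partial^+D\cup\partial^-D$. Up to corners, $D$ is $J\times[0,1]$ with $J$ as one end, so $D\times P$ is a product with $J\times P$ as one end. Taking the sum with $V$ attaches $n$ one-handles to this end and turns it into $\Yin$. Let $S$ consist of their belt spheres and apply~\ref{P:Dual}.

\item\label{O:Irr} {\em The manifold $[0,1]\times P$ is irreducible.} Embed it in $\mathbb R^3$. By~\ref{F:Alex}, a sphere in its interior bounds a ball in $\mathbb R^3$. The boundary of $[0,1]\times P$ is connected, misses the sphere and has points outside the ball. So it misses the ball, and the ball lies in $[0,1]\times P$.
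\end{enumerate}

For diffeomorphisms fixing $\partial\Yin$, the next statement is a case of~\cite[Theorem 4.4]{Moussard}.

\begin{cor}\label{C:Extend}
Every diffeomorphism $f$ of $\Yin$ extends to a diffeomorphism of $Z$.
\end{cor}

\begin{proof}
Write $Z=W(S)$ as in~\ref{O:Sector}. By~\ref{P:Nat}, $f$ extends to a diffeomorphism $W(S)\to W(f(S))$. By~\ref{O:Irr} and Lemma~\ref{L:Main}(i), there is a diffeomorphism $W(f(S))\to W(S)$ rel $\Yin$. Compose the two.
\end{proof}

We can now prove the three parts of the theorem in order.

\begin{proof}[Proof of Theorem~\ref{T:Main}]
(1) {\em Every diagram comes from a trisection.} Given $(\Sigma,\alpha^1,\alpha^2,\alpha^3)$, glue the three traces $C_i=W(\alpha^i)$ together along $\Sigma$. For each $i$ there is a diffeomorphism $\Sigma_0\to\Sigma$ taking $\delta$ and $\epsilon$ to systems slide equivalent to $\alpha^{i-1}$ and $\alpha^i$. By~\ref{O:Wall}, \ref{P:Nat} and~\ref{P:Slide}, it extends to diffeomorphisms $Y^+\to C_{i-1}$ and $Y^-\to C_i$. Use these to attach a copy $X_i$ of $Z$, and let $X=X_1\cup X_2\cup X_3$.

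Each $C_i$ has one sector on either side, and around $\Sigma$ the three sectors close up to form $B^2\times\Sigma$. So $X$ is a connected $4$--manifold. The orientation of $B^2\times\Sigma$ orients each sector, and these orientations are compatible across the walls because the walls are connected. The boundary of $X$ is the union of three copies of $Y^0$, each containing $\partial\Sigma$, so it is connected. By construction $X$ satisfies Definition~\ref{D:Tri}, and $\alpha^i$ bounds disks in $X_i\cap X_{i+1}=C_i$. The claim about the open book was checked in Section~\ref{S:Rel}.

\smallskip
(2) {\em Every trisection has a diagram, unique up to equivalence.} Given a trisection of $X$, put $\Sigma=X_1\cap X_2\cap X_3$ and $\epsilon^i=\phi_i^{-1}(\epsilon)$. By~\ref{O:Wall}, $C_i\cong W(\epsilon^i)$ rel $\Sigma$. Lemma~\ref{L:Main}(ii) therefore gives the following.
\begin{enumerate}
\item[$(*)$] If $T\subset\Sigma$ is a cut system of $g-p$ curves bounding disks in $C_i$, then $T$ is slide equivalent to $\epsilon^i$, and $C_i\cong W(T)$ rel $\Sigma$.
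\end{enumerate}
In particular $\phi_i^{-1}(\delta)$, which bounds disks in $C_{i-1}$, is slide equivalent to $\epsilon^{i-1}$. Hence $(\Sigma,\epsilon^{i-1},\epsilon^i)$ is equivalent to the standard diagram, and $(\Sigma,\epsilon^1,\epsilon^2,\epsilon^3)$ is a diagram for $X$. In any other diagram for $X$, each $\alpha^i$ is a cut system of $g-p$ curves, since $\epsilon$ is one. By $(*)$ it is slide equivalent to $\epsilon^i$. So all diagrams for $X$ are equivalent.

\smallskip
(3) {\em The diagram determines the trisection.} Suppose that $(\Sigma,\alpha^1,\alpha^2,\alpha^3)$ is a diagram for both $X$ and $X'$. By $(*)$, their walls satisfy
\[
 C_i\cong W(\alpha^i)\cong C_i' \quad\text{rel }\Sigma .
\]
By uniqueness of collars, we may assume that near $\Sigma$ these three maps are restrictions of the identity of $B^2\times\Sigma$. Thickening each wall by an interval, we extend them to a sector-preserving diffeomorphism between regular neighborhoods of $C_1\cup C_2\cup C_3$ and $C_1'\cup C_2'\cup C_3'$. What remains of $X_i$ is the complement of a collar of $C_{i-1}\cup C_i$, so it is a copy of $Z$ attached to the neighborhood along $\Yin$. The same is true of $X_i'$. Corollary~\ref{C:Extend} extends our diffeomorphism over these three copies of $Z$. The result is a diffeomorphism $X\to X'$ that is the identity on $\Sigma$ and takes each $X_i$ to $X_i'$.
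\end{proof}

\begin{thebibliography}{99}

\bibitem{Bonahon}
F.~Bonahon, \emph{Cobordism of automorphisms of surfaces}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983), 237--270.

\bibitem{CassonGordon}
A.~J. Casson and C.~McA. Gordon, \emph{Reducing Heegaard splittings}, Topology Appl. \textbf{27} (1987), 275--283.

\bibitem{CGP}
N.~A. Castro, D.~T. Gay and J.~Pinz\'on-Caicedo, \emph{Diagrams for relative trisections}, Pacific J. Math. \textbf{294} (2018), 275--305; arXiv:1610.06373.

\bibitem{Cerf}
J.~Cerf, \emph{Sur les diff\'eomorphismes de la sph\`ere de dimension trois $(\Gamma_4=0)$}, Lecture Notes in Math. 53, Springer, 1968.

\bibitem{Epstein}
D.~B.~A. Epstein, \emph{Curves on $2$--manifolds and isotopies}, Acta Math. \textbf{115} (1966), 83--107.

\bibitem{GK}
D.~Gay and R.~Kirby, \emph{Trisecting $4$--manifolds}, Geom. Topol. \textbf{20} (2016), 3097--3132.

\bibitem{Hatcher}
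A.~Hatcher, \emph{Notes on basic $3$--manifold topology}, lecture notes, Cornell University.

\bibitem{Hirsch}
M.~W. Hirsch, \emph{Differential topology}, Graduate Texts in Math. 33, Springer, 1976.

\bibitem{HJ}
E.~Horvat and M.~Jab{\l}onowski, \emph{On $4$--dimensional $3$--handle attachments}, arXiv:2510.20282.

\bibitem{Johannson}
K.~Johannson, \emph{Topology and combinatorics of $3$--manifolds}, Lecture Notes in Math. 1599, Springer, 1995.

\bibitem{LP}
F.~Laudenbach and V.~Po\'enaru, \emph{A note on $4$--dimensional handlebodies}, Bull. Soc. Math. France \textbf{100} (1972), 337--344.

\bibitem{MS}
J.~Meier and E.~Scott, \emph{An equivariant Laudenbach--Po\'enaru theorem}, arXiv:2501.10524.

\bibitem{Moussard}
D.~Moussard, \emph{On diffeomorphisms of $4$--dimensional $1$--handlebodies}, arXiv:2412.10210.

\bibitem{Smale}
S.~Smale, \emph{Diffeomorphisms of the $2$--sphere}, Proc. Amer. Math. Soc. \textbf{10} (1959), 621--626.

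\end{thebibliography}

\end{document}
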